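\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short derivation of the overlap moments and phase diagram\\ of the multiscale mean-field spin-glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Sherrington--Kirkpatrick model with several families of couplings, each equilibrating on its own time scale. Camilli, Contucci, Mingione and Tantari expressed the limiting second moment of the overlap at each scale in terms of a Parisi measure. We give a short proof of their formula, valid for every Parisi measure. It uses the variance of the cavity field as the variational parameter, which makes the Parisi functional an explicit function of the couplings. The same argument, with one application of It\^o's formula, gives three inequalities for the order parameter. Their theorems on the annealed region, on strong coupling and on gaps in the support then follow in a few lines each, the last two under weaker hypotheses. It also follows that partial annealing occurs.
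\end{abstract}

\section{Introduction}

In the Sherrington--Kirkpatrick (SK) model \cite{SK} the couplings stay frozen while the spins reach equilibrium. Its multiscale version \cite{CM,CKM} lets the couplings equilibrate too. They are split into $r$ families, and each family moves at its own temperature in the free energy landscape of the faster variables. There is then one overlap for each scale, since two replicas may share any number of the slower families. Contucci and Mingione \cite{CM} proved a Parisi formula for the pressure of this model. The case $r=1$ goes back to Talagrand \cite{TalLD}, and its minimizer was recently studied in detail by Pei \cite{Pei}.

For general $r$ the minimizers were analyzed by Camilli, Contucci, Mingione and Tantari \cite{CCMT}. Their central result identifies the limiting second moment of the overlap at every scale. The proof follows Panchenko's simplification \cite{Pan} of an argument of Talagrand \cite{TalPM}. One differentiates the functional in the couplings at minimizers with finitely many levels, and passes to the limit using a bound on second derivatives that is uniform in the number of levels. Three further theorems of \cite{CCMT} describe the phase diagram, each by its own method. The annealed region comes from the high temperature solution of the SK model, the strong coupling regime from an expansion of the consistency equations, and the gaps in the support from the Cram\'er--Rao inequality.

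Here we prove all four theorems from one observation. Replace the trial overlap $x$ at scale $\ell$ by the variance $t=2\gamma_\ell^2x$ of the cavity field. The couplings $\gamma_\ell$ then leave the Parisi recursion. They survive in explicit terms, and in the constraint that $x$ be nondecreasing and at most one. This constraint can be relaxed to monotonicity of $t$, because minimizers restore it by themselves. The limiting pressure is therefore touched from above by an elementary function of the couplings, and by convexity the two have the same gradient. This is the formula for the overlap moments. No estimate on second derivatives is needed, and no limit of minimizers is taken.

The tools have precedents. The variable $t$ is that of the Hopf--Lax form of the Parisi formula, due to Mourrat \cite{Mou}; see also \cite{MP}. Differentiability and envelope arguments for such formulas appear in \cite{ChM,CI}, and \cite{CI} also records that a strictly increasing perturbation makes the order parameter strictly increasing, an effect we exploit. Lemma~\ref{lem:der} is a form of Guerra's computation \cite{Gue}. Lemma~\ref{lem:fix} rests on the same monotonicity as \cite[Lemma 9]{CCMT}, used on a larger set. The It\^o identities in Lemma~\ref{lem:ito} are familiar from Auffinger and Chen \cite{AC1,AC2} and Jagannath and Tobasco \cite{JT}. All three lemmas are proved below. The only result on spin glasses that we assume is the variational formula for the pressure, which is also the starting point of \cite{CCMT}.

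Section~\ref{sec:defs} defines the model and recalls that formula. The statements are in Section~\ref{sec:results} and the proofs in Section~\ref{sec:proofs}, where the formula for the overlap moments is complete by the end of Section~\ref{sec:pfmom}. Section~\ref{sec:concl} draws some consequences.

\section{Definitions}\label{sec:defs}

Fix $r\geq1$ and two sequences
\[
0<\zeta_0<\dots<\zeta_r=1,\qquad 0=\gamma_0<\gamma_1<\dots<\gamma_r,
\]
and put $\beta_\ell=(\gamma_\ell^2-\gamma_{\ell-1}^2)^{1/2}$. Let $g^{(\ell)}_{ij}$ be independent standard Gaussians, and let $h_i$ be independent copies of a bounded random variable $h$, independent of the couplings. For $\sigma\in\{-1,1\}^N$ set
\[
H_N(\sigma)=\sum_{\ell=1}^r\frac{\beta_\ell}{\sqrt N}\sum_{i,j=1}^N g^{(\ell)}_{ij}\sigma_i\sigma_j .
\]

\begin{definition}[Pressure]
With $\E_{\ell-1}$ the average over $g^{(\ell)}$, let
\begin{equation}\label{eq:Z}
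Z_{r,N}=\sum_\sigma e^{-H_N(\sigma)-\sum_ih_i\sigma_i},\qquad
Z_{\ell-1,N}^{\zeta_{\ell-1}}=\E_{\ell-1}Z_{\ell,N}^{\zeta_{\ell-1}},\qquad
p_N=\frac1N\E_h\log Z_{0,N}.
\end{equation}
\end{definition}

The function $\log Z_{r,N}$ is convex in $\beta=(\beta_1,\dots,\beta_r)$, and by H\"older's inequality each step of the recursion preserves this. Hence $p_N$ is convex in $\beta$.

\subsection{The multiscale measure}

Let $\langle\cdot\rangle^{(r)}_N$ be the Gibbs average with partition function $Z_{r,N}$. The averages at the slower scales are
\begin{equation}\label{eq:bracket}
\langle\cdot\rangle_N^{(\ell-1)}=\E_{\ell-1}f_{\ell,N}\langle\cdot\rangle_N^{(\ell)},\qquad
f_{\ell,N}=(Z_{\ell,N}/Z_{\ell-1,N})^{\zeta_{\ell-1}}.
\end{equation}
Draw $\sigma,\tau$ independently from $\langle\cdot\rangle_N^{(\ell)}$ and let $q_N=N^{-1}\sum_i\sigma_i\tau_i$. The second moment of the overlap at scale $\ell$ is
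\[
Q_{\ell,N}:=\E_h\Big\langle\langle q_N^2\rangle_N^{(\ell)}\Big\rangle_N^{(0)}
=\E\Big[f_{1,N}\cdots f_{\ell,N}\,\frac1{N^2}\sum_{i,j=1}^N\big(\langle\sigma_i\sigma_j\rangle_N^{(\ell)}\big)^2\Big].
\]

\subsection{The variational formula}

Write $I=(\zeta_0,1]$ and $I_\ell=(\zeta_{\ell-1},\zeta_\ell]$. A \emph{grid} is a sequence $\zeta_0=\xi_0<\dots<\xi_k=1$ containing every $\zeta_\ell$. Given a grid, put $\tilde\gamma_j=\gamma_\ell$ if $\xi_j\in I_\ell$, with $\tilde\gamma_0=0$ and $\tilde\gamma_{k+1}=\gamma_r$. For $0=x_0\le x_1\le\dots\le x_{k+1}=1$ and independent standard Gaussians $\eta_j$, define
\[
\tilde Z_{k+1}=2\cosh\Big(h+\sum_{j=1}^{k+1}\eta_j\sqrt{2\tilde\gamma_j^2x_j-2\tilde\gamma_{j-1}^2x_{j-1}}\Big),\qquad
\tilde Z_{j-1}^{\xi_{j-1}}=\E_{\eta_j}\tilde Z_j^{\xi_{j-1}},
\]
and the Parisi functional
\begin{equation}\label{eq:P}
\cP(x,\xi)=\E_h\log\tilde Z_0-\frac12\sum_{j=0}^k\xi_j\big(\tilde\gamma_{j+1}^2x_{j+1}^2-\tilde\gamma_j^2x_j^2\big).
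\end{equation}

\begin{theorem}[Contucci and Mingione]\label{thm:CM}
$\displaystyle\lim_{N\to\infty}p_N=\inf_{x,\xi}\cP(x,\xi)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{CM}, which is printed for $h=0$. We take it with the external field, as it is recalled and used in \cite[Theorem 1]{CCMT}. There the grid may also have repeated levels and levels below $\zeta_0$. These give no new values of $\cP$, since steps with equal exponents merge and steps with $\tilde\gamma_j=0$ are trivial. We use Theorem~\ref{thm:CM} only for the statements about $N\to\infty$.
\end{remark}

\section{Results}\label{sec:results}

\subsection{The order parameter and synchronization}

\begin{definition}[Paths]
A \emph{path} is a bounded nondecreasing function $t:I\to[0,\infty)$. It is a \emph{step path} on the grid $\xi$ if it takes a constant value $t_j$ on each cell $(\xi_{j-1},\xi_j]$. We denote by $G$ the step path equal to $2\gamma_\ell^2$ on $I_\ell$.
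\end{definition}

The sequence $x$ in \eqref{eq:P} is a step path. For a probability measure $\mu$ on $[0,1]$, the quantile function $\mu^{-1}(u)=\inf\{s:\mu([0,s])\ge u\}$ is a left-continuous path. Products of paths are paths.

\begin{proposition}\label{prop:relax}
There is a functional $\Psi$ on paths, independent of $\gamma$ and $\frac12$-Lipschitz in $L^1(I)$, such that
\begin{equation}\label{eq:F}
F_\gamma(t):=\frac{\gamma_r^2}{2}+\Psi(t)+\int_I\frac{t^2}{4G}
\end{equation}
satisfies $\cP(x,\xi)=F_\gamma(Gx)$. Setting $\bar\cP(\mu):=F_\gamma(G\mu^{-1})$, one has
\begin{equation}\label{eq:relax}
\inf_{x,\xi}\cP(x,\xi)=\min_\mu\bar\cP(\mu)=\min_{t\text{ path}}F_\gamma(t).
\end{equation}
\end{proposition}

Thus $\bar\cP$ is the continuous extension of $\cP$ in the Wasserstein distance $W_1$, as in \cite{CCMT}. Its minimizers are the \emph{Parisi measures}. The last minimum in \eqref{eq:relax} is over a set that does not depend on $\gamma$.

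Synchronization couples the overlap and the scale through a single uniform variable $U$ on $[0,1]$. The overlap is $\mu^{-1}(U)$, and the scale variable $\Gamma$ equals $\gamma_\ell$ when $U\in I_\ell$ and $0$ when $U\le\zeta_0$. We denote their joint law by $\rho_\mu$.

\subsection{Overlap moments}

The main result is the following. It is stated in \cite[Theorem 3]{CCMT} for some Parisi measure.

\begin{theorem}[Overlap moments]\label{thm:mom}
For every Parisi measure $\mu^*$ and every $\ell=1,\dots,r$,
\[
\lim_{N\to\infty}Q_{\ell,N}=\frac1{\zeta_\ell-\zeta_{\ell-1}}\int_{I_\ell}\mu^{*-1}(u)^2\,du=\int x^2\,\rho_{\mu^*}(dx\mid\Gamma=\gamma_\ell).
\]
\end{theorem}

To use this formula one needs bounds on $\mu^{*-1}$. For a path $y\le1$ and $v\in I$ define
\[
\chi_y(v)=v\,(1-y(v))+\int_v^1(1-y(u))\,du .
\]
When $y=\mu^{-1}$, Fubini's theorem gives
\begin{equation}\label{eq:chi}
\chi_y(v)=\int\big(1-\max\{s,y(v)\}\big)\,\mu(ds)=\int_{y(v)}^1\mu([0,s])\,ds .
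\end{equation}

\begin{proposition}\label{prop:ineq}
Let $x$ be the quantile function of any Parisi measure. For all $u\le v$ in $I$,
\begin{gather}
\E_h\tanh^2(\zeta_0h)\le x(v)\le1-e^{-G(v)x(v)}\,\E_h\cosh^{-2}h,\label{eq:range}\\
x(v)-x(u)\ge\big(G(v)x(v)-G(u)x(u)\big)\,\chi_x(v)^2,\label{eq:incr}\\
G(v)\,\chi_x(v)^2\le1.\label{eq:stab}
\end{gather}
\end{proposition}

For the SK model, the analogue of \eqref{eq:stab} follows from the known stability condition on the support of the Parisi measure \cite{AC1,JT}. The next three theorems are read off from these inequalities.

\subsection{The annealed regime}

\begin{theorem}[Annealed region]\label{thm:ann}
The limit of $p_N$ equals the annealed value $\E_h\log2\cosh h+\gamma_r^2/2$ if and only if $h=0$ almost surely and $\gamma_r^2\le1/2$. In that case it is $\log2+\gamma_r^2/2$. Moreover, if $h=0$ almost surely and $\gamma_\ell^2\le1/2$ for a given $\ell\geq1$, then $Q_{\ell,N}\to0$.
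\end{theorem}

\begin{remark}
The equivalence is \cite[Theorem 4]{CCMT}, whose proof assumes $h=0$ throughout. When a field is allowed, the annealed value has to include it. Indeed, for $\gamma_r^2>1/2$ the pressure starts below $\log2+\gamma_r^2/2$ and crosses that number as a deterministic field grows.
\end{remark}

\subsection{Strong coupling regime}

\begin{theorem}\label{thm:strong}
Let $\mu^*$ be any Parisi measure and $1\le\ell\le r$. If $2\gamma_\ell^2\zeta_\ell^2>1$ or $\E_hh^2>0$, then $\lim_NQ_{\ell,N}>0$ and $\zeta_\ell$ is a value of the distribution function of $\mu^*$. In particular, if $2\gamma_1^2\zeta_1^2>1$ or $\E_hh^2>0$, this holds for all $\ell=1,\dots,r$, and the support of $\mu^*$ contains the points
\[
0<\mu^{*-1}(\zeta_1)<\dots<\mu^{*-1}(\zeta_r).
\]
\end{theorem}

\begin{remark}
For finitely supported $\mu^*$ this is \cite[Theorem 5]{CCMT}, where the conclusion on the distribution function is written $\zeta\subseteq\xi^*$. The level $\zeta_0$ belongs to $\xi^*$ by the normalization $\xi_0=\zeta_0$, as $\bar\cP(\mu)$ does not depend on the values of $\mu^{-1}$ on $(0,\zeta_0]$.
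\end{remark}

\subsection{Lower bound on the gaps}

The jump $\Delta_\ell(\mu)=\mu^{-1}(\zeta_\ell^+)-\mu^{-1}(\zeta_\ell)$ is the length of the interval on which the distribution function of $\mu$ equals $\zeta_\ell$.

\begin{theorem}\label{thm:gap}
For every Parisi measure $\mu^*$ and every $\ell=1,\dots,r-1$,
\[
\Delta_\ell(\mu^*)\ge2(\gamma_{\ell+1}^2-\gamma_\ell^2)\,\mu^{*-1}(\zeta_\ell^+)\Big(\int_{\mu^{*-1}(\zeta_\ell^+)}^1\mu^*([0,s])\,ds\Big)^2 .
\]
The right-hand side is positive whenever $\mu^{*-1}(\zeta_\ell^+)>0$.
\end{theorem}

This contains \cite[Theorem 6]{CCMT}. That statement has the prefactor $\mu^{*-1}(\zeta_\ell)\le\mu^{*-1}(\zeta_\ell^+)$, assumes $\zeta_\ell\gamma_{\ell+1}^2<1/2$, and concerns limits of minimizers with finitely many levels.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The recursions defining $p_N$ and $\cP$ are instances of the same one, which we differentiate once. Let $\nu\neq0$ be a finite measure with finite support on the sphere $\{S\in\R^d:|S|^2=R\}$. Given a grid $\xi$ and times $0=t_0\le\dots\le t_k$, set
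\begin{equation}\label{eq:phi}
\phi_k(z)=\log\int e^{z\cdot S}\nu(dS)-\frac{Rt_k}2,\qquad
\phi_{j-1}(z)=\frac1{\xi_{j-1}}\log\E\, e^{\xi_{j-1}\phi_j(z+\sqrt{t_j-t_{j-1}}\,\eta)},
\end{equation}
where $\eta$ is a standard Gaussian vector. By induction, the $z$-derivatives of $\phi_j$ of each positive order are bounded, and continuous in $(z,t)$. Let $B$ be a Brownian motion started at $z$, with filtration $(\cF_s)$. The weight
\[
f_j=\exp\big[\xi_{j-1}\big(\phi_j(B_{t_j})-\phi_{j-1}(B_{t_{j-1}})\big)\big]
\]
has mean one given $\cF_{t_{j-1}}$, so $\bE[\,\cdot\,]=\E[f_1\cdots f_k\,\cdot\,]$ is the expectation under a probability measure.

\begin{lemma}\label{lem:der}
Under $\bE$, the sequence $M_j=\nabla\phi_j(B_{t_j})$, $0\le j\le k$, is a martingale. The function $\phi_0(z)$ is $C^1$ in $t$ on the closed cone $0\le t_1\le\dots\le t_k$, and
\[
\partial_{t_j}\phi_0(z)=-\tfrac12(\xi_j-\xi_{j-1})\,\bE|M_j|^2 .
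\]
\end{lemma}

\begin{proof}
If $\partial$ is a derivative in $z$, or in some $t_i$ with $i>j$, then \eqref{eq:phi} gives
\begin{equation}\label{eq:chain}
(\partial\phi_{j-1})(B_{t_{j-1}})=\bE\big[(\partial\phi_j)(B_{t_j})\mid\cF_{t_{j-1}}\big].
\end{equation}
For derivatives in $z$ this is the martingale property.

Now let $t$ be interior to the cone, and put
\[
L_m\phi=\frac{\Delta e^{m\phi}}{2m\,e^{m\phi}}=\frac12\big(\Delta\phi+m|\nabla\phi|^2\big).
\]
We have $\partial_{t_j}\phi_j=-L_{\xi_j}\phi_j$. For $j<k$ this is the heat equation for $e^{\xi_j\phi_j}$, and for $j=k$ both sides equal $-R/2$. The time $t_j$ enters $\phi_{j-1}$ through the variance $t_j-t_{j-1}$ and through $\phi_j$. The two contributions give
\[
(\partial_{t_j}\phi_{j-1})(B_{t_{j-1}})=\bE\big[(L_{\xi_{j-1}}\phi_j-L_{\xi_j}\phi_j)(B_{t_j})\mid\cF_{t_{j-1}}\big]
=-\tfrac12(\xi_j-\xi_{j-1})\,\bE\big[|M_j|^2\mid\cF_{t_{j-1}}\big].
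\]
Applying \eqref{eq:chain} at the indices $j-1,\dots,1$ proves the formula. By dominated convergence, $\phi_0(z)$ and $\bE|M_j|^2$ are continuous on the closed cone, so the formula extends to the boundary.
\end{proof}

The \emph{one-body case} is $d=1$, $\nu=\delta_1+\delta_{-1}$ and $z=h$, with the average over $h$ included in $\bE$. For a step path $t$ we define
\[
\Psi(t)=\E_h\phi_0(h),\qquad a_j=\bE M_j^2,
\]
and we define $F_\gamma(t)$ by \eqref{eq:F}. Since $M_k=\tanh B_{t_k}$, Lemma~\ref{lem:der} gives
\begin{equation}\label{eq:grad}
\partial_{t_j}\Psi=-\tfrac12(\xi_j-\xi_{j-1})\,a_j,\qquad 0\le a_0\le a_1\le\dots\le a_k\le1 .
\end{equation}
In particular $(a_1,\dots,a_k)$ is itself a step path, which we denote by $a=a[t]$.

Theorem~\ref{thm:mom} requires only the case $\lambda=0$ of the next lemma.

\begin{lemma}\label{lem:fix}
Fix a grid, a step path $b$ on it, and $\lambda\ge0$. The function
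\[
J(t)=F_\gamma(t)+\lambda\int_I\frac{(t-Gb)^2}{4G}
\]
attains its minimum over the step paths on this grid, and every minimizer satisfies
\begin{equation}\label{eq:fix}
t=G\,\frac{a[t]+\lambda b}{1+\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, $\Psi$ is Lipschitz, so $J$ is coercive and has a minimizer $t$. Let $\hat t$ be the right-hand side of \eqref{eq:fix}. It is a step path, because $G$, $a[t]$ and $b$ are. Again by \eqref{eq:grad},
\[
\partial_{t_j}J=(1+\lambda)(\xi_j-\xi_{j-1})\frac{t_j-\hat t_j}{2G_j}.
\]
The derivative of $J$ at $t$ along the segment towards $\hat t$ is therefore $-(1+\lambda)\int_I(t-\hat t)^2/(2G)$. It cannot be negative, so $t=\hat t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:relax}}

Refining the grid of a step path only inserts steps of variance zero in \eqref{eq:phi}, so it does not change $\Psi$. On a common grid, \eqref{eq:grad} gives $|\Psi(t)-\Psi(t')|\le\frac12\|t-t'\|_{L^1}$. Every path is an $L^1$ limit of step paths with the same upper bound. Hence $\Psi$ extends to all paths, and $F_\gamma$ is $L^1$-Lipschitz on uniformly bounded sets.

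Take $t=Gx$ with $x$ as in \eqref{eq:P}. Integrating $\eta_{k+1}$, which has exponent $\xi_k=1$, produces the factor $e^{\gamma_r^2-t_k/2}$. Thus $\E_h\log\tilde Z_0=\gamma_r^2+\Psi(t)$. Summation by parts turns the sum in \eqref{eq:P} into $\gamma_r^2-\frac12\int_IGx^2$. Together these give $\cP(x,\xi)=F_\gamma(Gx)$.

The first equality in \eqref{eq:relax} now follows from continuity and from the $W_1$-compactness of the probability measures on $[0,1]$. For the second, apply Lemma~\ref{lem:fix} with $\lambda=0$. On any grid $\xi$, the minimum of $F_\gamma$ is attained at $Ga$ for a step path $a\le1$, so it equals $\cP(a,\xi)$. Therefore $F_\gamma\ge\inf\cP$ on step paths, and by continuity on all paths. Equality holds at $G\mu^{*-1}$ for any Parisi measure $\mu^*$. \qed

\subsection{Proof of Theorem \ref{thm:mom}}\label{sec:pfmom}

Apply Lemma~\ref{lem:der} with $d=N^2$, $\xi=\zeta$, $t_\ell=\gamma_\ell^2$, $z=0$ and
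\[
\nu=\sum_\sigma e^{-\sum_ih_i\sigma_i}\,\delta_{S(\sigma)},\qquad S(\sigma)=-N^{-1/2}(\sigma_i\sigma_j)_{i,j\le N},\qquad R=N.
\]
Identify $B_{t_\ell}-B_{t_{\ell-1}}$ with $\beta_\ell g^{(\ell)}$. By \eqref{eq:Z} and \eqref{eq:bracket} we have $\phi_\ell(B_{t_\ell})=\log Z_{\ell,N}-N\gamma_r^2/2$, $f_\ell=f_{\ell,N}$ and $M_\ell=\langle S\rangle_N^{(\ell)}$. Hence
\begin{equation}\label{eq:dpN}
\frac{\partial p_N}{\partial(\gamma_\ell^2)}=\frac12\mathbf 1_{\{\ell=r\}}-\frac12(\zeta_\ell-\zeta_{\ell-1})\,Q_{\ell,N}.
\end{equation}

Let $\mu^*$ be a Parisi measure at the given $\beta$, and freeze the path $t^*=G\mu^{*-1}$. For $\beta'\in(0,\infty)^r$, with corresponding couplings $\gamma'$, consider the smooth function
\[
V(\beta')=F_{\gamma'}(t^*)=\frac{(\gamma_r')^2}2+\Psi(t^*)+\sum_{\ell=1}^r\frac1{8(\gamma_\ell')^2}\int_{I_\ell}(t^*)^2 .
\]
By Theorem~\ref{thm:CM} and \eqref{eq:relax}, $\lim_Np_N(\beta')\le V(\beta')$, with equality at $\beta'=\beta$. For $e\in\R^r$ and small $\varepsilon>0$, convexity of $p_N$ gives
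\[
\limsup_{N\to\infty}\,e\cdot\nabla p_N(\beta)\le\lim_{N\to\infty}\frac{p_N(\beta+\varepsilon e)-p_N(\beta)}\varepsilon\le\frac{V(\beta+\varepsilon e)-V(\beta)}\varepsilon .
\]
Letting $\varepsilon\to0$ and using both $e$ and $-e$, we get $\nabla p_N(\beta)\to\nabla V(\beta)$. The map $\beta\mapsto(\gamma_1^2,\dots,\gamma_r^2)$ is a smooth change of coordinates, so \eqref{eq:dpN} converges to
\[
\frac{\partial V}{\partial(\gamma_\ell^2)}=\frac12\mathbf 1_{\{\ell=r\}}-\frac1{8\gamma_\ell^4}\int_{I_\ell}(t^*)^2
=\frac12\mathbf 1_{\{\ell=r\}}-\frac12\int_{I_\ell}\mu^{*-1}(u)^2\,du .
\]
This is the claim. \qed

\subsection{Proof of Proposition \ref{prop:ineq}}

We first prove two estimates that hold for every step path, optimal or not.

\begin{lemma}\label{lem:ito}
Let $t$ be a step path and $a=a[t]$. For $0\le i<j\le k$,
\begin{gather}
\E_h\tanh^2(\zeta_0h)\le a_j\le1-e^{-t_j}\,\E_h\cosh^{-2}h,\label{eq:range0}\\
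a_j-a_i\ge(t_j-t_i)\,\chi_j^2,\label{eq:incr0}
\end{gather}
where $\chi_j$ is the constant value of $\chi_a$ on $(\xi_{j-1},\xi_j]$.
\end{lemma}

\begin{proof}
For $s\in[t_{j-1},t_j)$ put $m(s)=\xi_{j-1}$, and define $\Phi(s,z)$ as $\phi_{j-1}(z)$ in \eqref{eq:phi} with variance $t_j-s$ in place of $t_j-t_{j-1}$. Set $\Phi(t_k,\cdot)=\phi_k$. Then $\Phi$ is continuous, and between consecutive times it solves the Parisi equation $\Phi_s+\frac12(\Phi_{zz}+m\Phi_z^2)=0$. Let $M(s)=\Phi_z(s,B_s)$ and $C(s)=\Phi_{zz}(s,B_s)$. It\^o's formula gives
\[
f_1\cdots f_k=\exp\Big(\int_0^{t_k}mM\,dB-\frac12\int_0^{t_k}m^2M^2\,ds\Big).
\]
By Girsanov's theorem, $dW=dB-mM\,ds$ defines a Brownian motion under $\bE$. Differentiating the Parisi equation in $z$, we find
\[
dM=C\,dW,\qquad dC=-mC^2\,ds+\Phi_{zzz}\,dW .
\]
Since $C(t_k)=1-M(t_k)^2$, it follows that
\begin{equation}\label{eq:two}
C(s)=\bE\Big[C(t_k)+\int_s^{t_k}mC^2\;\Big|\;\cF_s\Big],\qquad
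1-M(s)^2=\bE\Big[C(t_k)+\int_s^{t_k}C^2\;\Big|\;\cF_s\Big].
\end{equation}
As $\zeta_0\le m\le1$, a comparison of the two identities yields
\begin{equation}\label{eq:comp}
\zeta_0(1-M^2)\le C\le1-M^2 .
\end{equation}
This holds for any starting point of $B$. At $s=0$ it says that the odd function $\operatorname{artanh}\phi_0'$ has derivative in $[\zeta_0,1]$. Therefore
\[
\E_h\tanh^2(\zeta_0h)\le a_0\le\E_h\tanh^2h .
\]

Now let $A(s)=\bE M(s)^2$ and $c(s)=\bE C(s)\geq0$, so that $A(t_j)=a_j$. By \eqref{eq:two}, $A'=\bE C^2$ and $c'=-mA'\le0$. Jensen's inequality and \eqref{eq:comp} give
\[
c^2\le A'\le1-A .
\]
The upper bound integrates to $1-a_j\ge e^{-t_j}(1-a_0)$. With $a_j\ge a_0$, this proves \eqref{eq:range0}. The lower bound integrates to $a_j-a_i\ge(t_j-t_i)c(t_j)^2$. Finally, integrating $c'=-mA'$ and summing by parts,
\[
c(t_j)=1-a_k+\sum_{p>j}\xi_{p-1}(a_p-a_{p-1})=\xi_j(1-a_j)+\sum_{p>j}(\xi_p-\xi_{p-1})(1-a_p)=\chi_j .\qedhere
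\]
\end{proof}

Let $x$ be the quantile function of a Parisi measure. For $0<\lambda<1$ choose a grid and a step path $b$ on it with
\[
0<b_1<\dots<b_k\le2,\qquad\|b-x\|_{L^1(I)}\le\lambda^2 .
\]
Let $t$ be a minimizer in Lemma~\ref{lem:fix}, and $a=a[t]$. We have $J(t)\le J(Gb)$, and $F_\gamma(t)\ge F_\gamma(Gx)$ by \eqref{eq:relax}. Hence
\[
\lambda\int_I\frac{(t-Gb)^2}{4G}\le F_\gamma(Gb)-F_\gamma(Gx)=O(\lambda^2).
\]
So $t\to Gx$ in $L^1$ as $\lambda\to0$, and then $a\to x$ in $L^1$ by \eqref{eq:fix}. Along a sequence $\lambda\to0$ both limits also hold almost everywhere, and so does $\chi_a\to\chi_x$. Thus \eqref{eq:range0} and \eqref{eq:incr0} give \eqref{eq:range} and \eqref{eq:incr} for $u,v$ outside a null set.

For \eqref{eq:stab}, set $G_0=b_0=0$, so that \eqref{eq:fix} also holds at the index $0$. Since $G_j\ge G_{j-1}$ and $b_j>b_{j-1}$, \eqref{eq:fix} and \eqref{eq:incr0} give
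\[
(1+\lambda)(t_j-t_{j-1})>G_j(a_j-a_{j-1})\ge G_j\chi_j^2\,(t_j-t_{j-1}).
\]
The strict inequality forces $t_j>t_{j-1}$, and hence $G_j\chi_j^2<1+\lambda$ for every $j$. In the limit we obtain \eqref{eq:stab} almost everywhere. As $x$, $G$ and $\chi_x$ are left-continuous, all three inequalities hold everywhere on $I$. \qed

\subsection{Proof of Theorem \ref{thm:ann}}

Suppose that $h=0$ and $2\gamma_\ell^2\le1$, and let $x$ be the quantile function of a Parisi measure. On $(\zeta_0,\zeta_\ell]$, \eqref{eq:range} gives $x\le1-e^{-x}$, so $x=0$ there. By Theorem~\ref{thm:mom}, $Q_{\ell,N}\to0$. If $\ell=r$, then $\lim_Np_N=F_\gamma(0)=\log2+\gamma_r^2/2$.

Conversely, the annealed value is $F_\gamma(0)=\bar\cP(\delta_0)$. If it equals $\lim_Np_N$, then $\delta_0$ is a Parisi measure, with $x=0$ and $\chi_x=1$. Then \eqref{eq:range} forces $h=0$ almost surely, and \eqref{eq:stab} at $v=1$ reads $2\gamma_r^2\le1$. \qed

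\subsection{Proof of Theorems \ref{thm:strong} and \ref{thm:gap}}

Write $x=\mu^{*-1}$. For $\ell<r$ and $v\in I_{\ell+1}$, \eqref{eq:incr} with $u=\zeta_\ell$ and the bound $x(u)\le x(v)$ give
\[
x(v)-x(\zeta_\ell)\ge2(\gamma_{\ell+1}^2-\gamma_\ell^2)\,x(v)\,\chi_x(v)^2 .
\]
Letting $v\downarrow\zeta_\ell$ and using \eqref{eq:chi}, we obtain the inequality of Theorem~\ref{thm:gap}. The positivity claim follows because $\chi_x\ge1-x(1)$, and $x(1)<1$ by \eqref{eq:range}.

Next, let $1\le\ell\le r$. Since $\chi_x(v)\ge v(1-x(v))$, \eqref{eq:stab} and \eqref{eq:range} at $v=\zeta_\ell$ give
\[
x(\zeta_\ell)\ge\max\Big\{1-\frac1{\sqrt2\,\gamma_\ell\zeta_\ell},\ \E_h\tanh^2(\zeta_0h)\Big\}.
\]
This is positive under either hypothesis of Theorem~\ref{thm:strong}. By left-continuity $\int_{I_\ell}x^2>0$, so $\lim_NQ_{\ell,N}>0$ by Theorem~\ref{thm:mom}. If $\ell<r$, Theorem~\ref{thm:gap} gives $x(\zeta_\ell)<x(\zeta_\ell^+)\le x(\zeta_{\ell+1})$, and the distribution function equals $\zeta_\ell$ on $[x(\zeta_\ell),x(\zeta_\ell^+))$. The value $\zeta_r=1$ is always taken. The last assertion of Theorem~\ref{thm:strong} follows because $\gamma_\ell\zeta_\ell$ increases with $\ell$ and the quantiles of $\mu^*$ lie in its support. \qed

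\section{Conclusions and perspectives}\label{sec:concl}

The overlap moments follow from one derivative formula, the fixed point equation \eqref{eq:fix} and convexity. The rest of the phase diagram described in \cite{CCMT} is contained in Proposition~\ref{prop:ineq}.

These estimates also answer two questions raised in \cite{CCMT}. First, partial annealing occurs. If $h=0$ and $\gamma_1^2\le1/2<\gamma_r^2$, then $Q_{1,N}\to0$ by Theorem~\ref{thm:ann}, while $\lim_NQ_{r,N}>0$ by Theorem~\ref{thm:strong}. Second, the condition $\zeta_\ell\gamma_{\ell+1}^2<1/2$ is not needed for a gap. By Theorem~\ref{thm:gap}, a scale with nonzero overlap is separated from the next one however strong the couplings are.

We have not located the exact threshold at which a scale $\ell<r$ ceases to be annealed at $h=0$. The theorems above decide the cases $\gamma_\ell^2\le1/2$ and $\gamma_\ell^2>1/(2\zeta_\ell^2)$. Nor do they describe the support within a single scale, for which the recent methods of \cite{Lop,Pei} seem a natural starting point.

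\end{document}
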